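\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Known}{Theorem}
\renewcommand{\theKnown}{\Alph{Known}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\eps}{\varepsilon}
\title{On the Hausdorff dimension of oscillatory motions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gorodetski and Kaloshin proved that in the Sitnikov example and in the restricted planar circular three-body problem, oscillatory motions have full Hausdorff dimension for generic parameters in certain Newhouse domains. We give a short proof that covers all their parameter regimes at once. It uses only $C^1$ estimates near infinity and no asymptotic formula for the splitting of separatrices.
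\end{abstract}

\section{Introduction and the statement of main results}

Homoclinic tangles first appeared in Poincar\'e's memoir on the three-body problem \cite{Poi}. Much later Newhouse \cite{N} found that homoclinic tangencies can be dense in an open set of systems. The two themes meet in the study of final motions, which Chazy \cite{Ch} classified in 1922. A motion $q(t)$ of a massless body is \emph{two-sided oscillatory} if
\[
\limsup|q(t)|=\infty\quad\text{and}\quad\liminf|q(t)|<\infty
\]
both as $t\to+\infty$ and as $t\to-\infty$. Sitnikov \cite{Si} constructed the first oscillatory motions, and Alekseev \cite{Al} and Moser \cite{Mo} explained them by symbolic dynamics. In the planar circular problem they were found by Llibre and Sim\'o \cite{LS} for small mass ratios, and by Guardia, Mart\'in and Seara \cite{GMS} for all mass ratios. A conjecture recorded in \cite{Al} says that they have measure zero. Gorodetski and Kaloshin \cite{GK} showed that they often have full Hausdorff dimension. This paper gives a simpler proof of their theorems.

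\paragraph{Relation to recent work.}
The main task is to find a quadratic homoclinic tangency that unfolds with nonzero speed. In \cite{GK} this is done by following $2$-jets of curves past infinity and comparing them with an asymptotic formula for the splitting of separatrices. For fixed mass and growing Jacobi constant, the exponentially small estimates of \cite{GMS} have to be extended to complex parameters. Garrido, Mart\'in and Paradela \cite{GMP} gave a second route for the mass and eccentricity parameters, through a normal form at infinity and renormalization. They rely on \cite{GK} for the step from hyperbolic sets to oscillatory motions.

Both proofs locate a particular tangency and compute its curvature and speed. We show instead that some tangency is unavoidable, and then remove whatever degeneracy it has. One argument then serves for all three parameters, and no estimate needs to be uniform in the integrable limit. The price is that we do not locate the tangencies, which the main theorems do not require. Like the earlier proofs, ours takes as given the transversality of the parabolic manifolds and the Duarte--Gorodetski bifurcation theorem (Theorems \ref{A} and \ref{B} below). No result of \cite{GK} or \cite{GMP} is used.

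Several ideas are borrowed. Contacts with the symmetry line, the passage to a periodic saddle, and sparse excursions come from \cite{GK}. Describing a long passage by a boundary value problem is Shilnikov's method, applied at infinity in \cite{GMP}. Lemma \ref{mono} is an invariant cone argument in the style of \cite{W}, and the gluing in Section \ref{s.osc} is modelled on \cite{TV}. The plan of improving an unavoidable analytic tangency through secondary tangencies is due to Takens \cite{Ta}; see Dujardin \cite{Duj} for the complex case. Their theorems need a condition on the multipliers that fails for area-preserving maps. In Proposition \ref{generic}, reversibility takes the place of that condition.

\subsection{The Sitnikov example}

Two primaries of mass $1/2$ move on ellipses of eccentricity $e$ with period $2\pi$. The massless body moves along the perpendicular axis through their center of mass. Let $\rho_e(t)$ be the distance from a primary to that center, with time chosen so that $\rho_e$ is even. The height $r\in\mathbb R$ and velocity $y$ of the body are governed by the Hamiltonian
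\[
K_e(r,y,t)=\frac{y^2}{2}-\frac1{\sqrt{r^2+\rho_e(t)^2}}.
\]

\begin{Theorem}\label{t1}
There is an open set $\mathcal N\subset(0,1)$, with $0$ in its closure, such that for all $e$ in a residual subset of $\mathcal N$ the two-sided oscillatory motions have Hausdorff dimension $3$ in $(\mathbb R/2\pi\mathbb Z)\times\mathbb R^2$.
\end{Theorem}

\subsection{The restricted planar circular three-body problem}

In this problem (RPC3BP) primaries of masses $\mu$ and $1-\mu$ move on circles. Let $(r,\varphi)$ be rotating polar coordinates of the massless body, $y$ its radial velocity, and $P_\varphi$ its angular momentum. The level $\Pi_C$ of the Jacobi constant is
\begin{equation}\label{jacobi}
\frac{y^2}2+\frac{P_\varphi^2}{2r^2}-P_\varphi-U(r,\varphi)=-\frac C2,
\qquad U=\frac{\mu}{d_1}+\frac{1-\mu}{d_2},
\end{equation}
where $d_1,d_2$ are the distances to the primaries.

\begin{Theorem}\label{t2}
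(a) For each sufficiently large $C$ there is an open set $\mathcal N_C\subset(0,1/2)$, with $0$ in its closure, such that for all $\mu$ in a residual subset of $\mathcal N_C$ the collision-free two-sided oscillatory motions in $\Pi_C$ have Hausdorff dimension $3$.

(b) For each $\mu\in(0,1)$ there is an unbounded open set $\mathcal N_\mu\subset(0,\infty)$ such that the same conclusion holds for all $C$ in a residual subset of $\mathcal N_\mu$.
\end{Theorem}

\subsection{Reduction to area-preserving maps}\label{s.red}

In the part of $\Pi_C$ where $r>2$ and $P_\varphi<r^2$, we use $t=-\varphi$ as time. The motion of $(r,y)$ is then Hamiltonian, with
\[
K=P_\varphi=r^2-r\sqrt{r^2-C-y^2+2U}.
\]
Write $a$ for the varying parameter: $e$, $\mu$ or $C$. In both problems $K_a$ is analytic in $(r,y,t,a)$, even in $y$, and even and $2\pi$-periodic in $t$. For $|y|\le1$ and large $r$,
\begin{equation}\label{inf}
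K_a=\mathrm{const}(a)+\frac{y^2}2-\frac1r+\frac1{r^2}\,k\Bigl(\frac1r,y^2,t,a\Bigr),
\end{equation}
where $k$ is analytic at $1/r=0$. The map $f_a$ from time $0$ to time $2\pi$ is defined on an open subset of the plane and preserves area. It is reversible:
\[
Rf_aR=f_a^{-1},\qquad R(r,y)=(r,-y),\qquad \Fix R=\{y=0\}.
\]

Let $W^s_\infty$ be the set of initial conditions at $t=0$ for which $r\to+\infty$ and $y\to0$ as $t\to+\infty$, and let $W^u_\infty=RW^s_\infty$. These are the parabolic manifolds of McGehee \cite{McG}. The Sitnikov example has a second, symmetric end $r=-\infty$, with manifolds $W^{s,u}_{-\infty}=-W^{s,u}_\infty$. Consider the following property of a parameter.
\begin{itemize}
\item[(T)] $W^u_\infty$ has a transverse intersection with $W^s_\infty$ (RPC3BP) or with $W^s_{-\infty}$ (Sitnikov).
\end{itemize}

\begin{Known}\label{A}
Property {\rm(T)} holds:
\begin{itemize}
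\item[(i)] in the Sitnikov example, for all small $e>0$ {\rm(\cite[Chapter III]{Mo}, \cite{GP})};
\item[(ii)] in the RPC3BP with $C$ fixed and large, for all small $\mu>0$ {\rm(\cite{LS}; see also \cite{GMS})};
\item[(iii)] in the RPC3BP with $\mu\in(0,1)$ fixed, for all large $C$ {\rm(\cite[Theorem 2.2]{GMS}; exchange the primaries if $\mu>1/2$)}.
\end{itemize}
\end{Known}

\subsection{Newhouse domains for area-preserving maps}

An open set of parameters is a \emph{Newhouse domain} if, for a dense subset of it, some periodic saddle of $f_a$ has a homoclinic tangency.

\begin{Theorem}\label{t3}
The sets $\mathcal N$, $\mathcal N_C$ and $\mathcal N_\mu$ in Theorems \ref{t1} and \ref{t2} can be chosen to be Newhouse domains.
\end{Theorem}

Suppose that two families of curves are locally graphs with difference $D(x,a)$. A point where $D=D_x=0$ is a tangency. It has \emph{nonzero speed} if $D_a\ne0$, and it is \emph{generic} if in addition $D_{xx}\ne0$. The order of contact and these two properties are preserved by parameter-dependent changes of coordinates. A \emph{basic set} is a transitive, locally maximal hyperbolic set.

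\begin{Known}[Duarte \cite{Du}, Gorodetski \cite{Go}]\label{B}
Let $g_a$ be a smooth family of area-preserving surface maps. Suppose that a hyperbolic fixed point $p_a$ has a generic homoclinic tangency at $a=a_0$. Then there is an open set $\mathcal U$, with $a_0$ in its closure, such that:
\begin{itemize}
\item[(i)] $p_a$ has a homoclinic tangency for a dense set of $a\in\mathcal U$;
\item[(ii)] for a residual set of $a\in\mathcal U$, the point $p_a$ belongs to basic sets of Hausdorff dimension arbitrarily close to $2$.
\end{itemize}
\end{Known}

These are items (2) and (3.2) of \cite[Theorem 4]{Go}, in the form proved in Section 6 there: the hyperbolic sets in (3.2) are basic sets through $p_a$, as in item (1). The construction takes place in a small neighborhood of the closure of the tangency orbit, so $g_a$ need only be defined there.

\subsection{Scheme of the proof}

Step 1. Near infinity $K$ is convex in $y$ and concave in $r$. This gives a $C^1$ inclination lemma (Section \ref{s.inf}).

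Step 2. Rare excursions toward infinity can be inserted into the orbits of a basic set without loss of dimension (Section \ref{s.osc}).

Step 3. Property (T) gives a periodic saddle $p\in\Fix R$ connected to infinity in both directions (Section \ref{s.saddle}).

Step 4. The least time at which a body arriving parabolically reaches its apocenter becomes infinite in the integrable limit. When this time passes a multiple of $2\pi$, a fold of $W^u(p)$ is pulled across $\Fix R$ (Section \ref{s.fold}).

Step 5. Every such fold produces a generic homoclinic tangency (Section \ref{s.generic}). Theorem \ref{B} and Step 2 finish the proof (Section \ref{s.sum}).

\section{Dynamics at infinity}\label{s.inf}

Let $a$ range over a compact interval. By \eqref{inf} there is $r_0\ge16$ such that on the convex region $\Omega=\{r\ge r_0,\ |y|\le1\}$ we have
\[
\dot r=\theta_1y,\quad \dot y=-\theta_2r^{-2}\quad(\tfrac12\le\theta_1,\theta_2\le2),
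\qquad K_{yy}\ge\tfrac12,\quad K_{rr}<0,\quad |K_{ry}|\le\tfrac12r^{-2}.
\]
Thus $y$ decreases in $\Omega$, and $|d(y^2)/dr|\le8r^{-2}$. A solution with a turning point $y=0$ in $\Omega$ satisfies $y^2\le8/r$ during that visit, and after turning it leaves transversally through $r=r_0$. A solution starting in $\Omega$ with $y\ge0$ has no other way to leave. By symmetry, this section also applies to the second Sitnikov end.

\begin{Lemma}\label{mono}
Let $(\xi,\eta)$ be the difference of two solutions in $\Omega$, or a solution of the variational equation along one. If $\xi(s),\eta(s)\ge0$, then for $t\ge s$
\[
\eta(t)\ge c\,\eta(s),\qquad \xi(t)\ge c\bigl(\xi(s)+(t-s)\eta(s)\bigr),
\]
where $c>0$ is an absolute constant. The same holds in reversed time, with $-\eta$ in place of $\eta$.
\end{Lemma}

\begin{proof}
We have $\dot\xi=\beta\xi+\alpha\eta$ and $\dot\eta=\gamma\xi-\beta\eta$. Here $\alpha,\beta,\gamma$ are the averages of $K_{yy},K_{ry},-K_{rr}$ over the segment joining the two solutions, which coincide in the variational case. So $\alpha\ge\frac12$, $\gamma>0$, and $|\beta|\le|\dot y_1|+|\dot y_2|$. Each $y_i$ is monotone with values in $[-1,1]$, so $B=\int_s^t\beta$ satisfies $|B|\le4$. The functions $\tilde\xi=e^{-B}\xi$ and $\tilde\eta=e^{B}\eta$ solve
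\[
\tilde\xi'=\alpha e^{-2B}\tilde\eta,\qquad\tilde\eta'=\gamma e^{2B}\tilde\xi.
\]
Both are therefore nondecreasing, and integration of the first equation gives the claim.
\end{proof}

\begin{Proposition}\label{passage}
The points of $W^s_\infty\cap\{r>r_0\}$ whose forward solutions stay in $\Omega$ form a $C^1$ graph $y=\sigma_a(r)$, with $\sigma_a$ and $\sigma_a'$ continuous in $(r,a)$.

Let $I\subset(r_0,\infty)$ be a compact interval. For large $N$ and all $x,x'\in I$ there is a unique solution in $\Omega$ with $r(0)=x$ and $r(2\pi N)=x'$. Its endpoints are
\[
\bigl(x,\,Y_N(x,x',a)\bigr)\quad\text{and}\quad\bigl(x',\,-Y_N(x',x,a)\bigr),
\]
where $Y_N$ is analytic and $Y_N(x,x',a)<\sigma_a(x)$. As $N\to\infty$, we have $Y_N(x,x',a)\to\sigma_a(x)$ in $C^1(I\times I)$, uniformly in $a$, and the maximum of $r$ along the solution tends to infinity.
\end{Proposition}

\begin{proof}
Put $T=2\pi N$ and start at $(x,v)$ with $0\le v\le1$. For $v=0$ the solution leaves through $r=r_0$ in bounded time. For $v=1$ it keeps $y^2\ge\frac12$, so $r(T)>x'$ when $T$ is large. By continuity some $v$ gives $r(T)=x'$. Lemma \ref{mono} shows that this $v=Y_N$ is unique and that $\partial r(T)/\partial v\ge cT$. Hence $Y_N$ is analytic and $0<\partial_{x'}Y_N\le1/(cT)$. Reversibility gives the second endpoint.

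For large $T$ the solution has a turning point, since $\dot y$ is bounded away from zero while $r\le\max I$. So $y^2\le8/r$ along it. Now let $N\to\infty$ while $(x,x',a)$ converges. Any limit solution stays in $\Omega$ for all $t\ge0$. It therefore has $y>0$, $r\to\infty$ and $y^2\le8/r$, so it lies in $W^s_\infty$. By the first inequality of Lemma \ref{mono}, only one such solution starts at a given $x$. Call its initial velocity $\sigma_a(x)$. Uniqueness of the limit shows that $Y_N\to\sigma_a(x)$ uniformly, that $\sigma$ is continuous, and that the maximum of $r$ tends to infinity. A solution starting on or above the graph of $\sigma_a$ never turns, again by Lemma \ref{mono}. So $Y_N<\sigma_a(x)$.

It remains to treat $\partial_xY_N$. For $0<S\le T$, let $(\xi_S,\eta_S)$ solve the variational equation along our solution with $\xi_S(0)=1$ and $\xi_S(S)=0$. Then $\partial_xY_N=\eta_T(0)$. Lemma \ref{mono} in reversed time gives $0\le\xi_T(S)\le1/c$. Applying the lemma forward to the difference of the two variations, whose first component vanishes at $0$, we get
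\[
|\eta_T(0)-\eta_S(0)|\le\frac1{c^2S}.
\]
For fixed $S$, the number $\eta_S(0)$ depends continuously on $a$ and on the solution over $[0,S]$. So it converges uniformly as $N\to\infty$ to a continuous function of $(x,a)$. Since $S$ is arbitrary, so does $\partial_xY_N$.
\end{proof}

In particular, $W^s_\infty$ and $W^u_\infty$ are the unions of the iterates of the graphs $y=\sigma_a(r)$ and $y=-\sigma_a(r)$.

\begin{Corollary}[Inclination lemma]\label{incl}
Let $\Gamma_a$ be a continuous family of $C^1$ arcs, and let $\Gamma_{a_*}$ cross $W^s_\infty$ transversally. Then the crossing persists for $a$ near $a_*$. For these $a$, every compact interval $I\subset(r_0,\infty)$ and all large $N$, the image $f_a^N\Gamma_a$ contains a graph over $I$ that lies strictly above the graph of $-\sigma_a$. These graphs converge to $-\sigma_a$ in $C^1(I)$, uniformly in $a$. They are analytic in $(r,a)$ if the family $\Gamma_a$ is analytic.
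\end{Corollary}

\begin{proof}
After a fixed number of iterates, the crossing lies on the graph of $\sigma_a$. Enlarge $I$ so that its interior contains the $r$-coordinate of the crossing. Parametrize the arc as $(x(s),y(s))$. The function $y(s)-\sigma_a(x(s))$ has a simple zero, which persists. By Proposition \ref{passage}, the equation $y(s)=Y_N(x(s),x',a)$ has a nearby solution $s=s_N(x',a)$, and $\partial s_N/\partial x'\to0$. The required graph is $x'\mapsto-Y_N(x',x(s_N),a)$.
\end{proof}

\section{Oscillatory motions arising from hyperbolic sets}\label{s.osc}

\begin{Proposition}\label{dim}
Let $g$ be a smooth area-preserving diffeomorphism between open subsets of the plane, and let $\Lambda$ be a basic set containing a fixed point $p$. Suppose that $p$ has transverse homoclinic points $q_j$ with $r(q_j)\to\infty$. Consider the points whose forward and backward orbits both have $\limsup r=\infty$ and both return infinitely often to a compact neighborhood of $\Lambda$. They form a set of Hausdorff dimension at least $\dim_H\Lambda$.
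\end{Proposition}

\begin{proof}
\emph{A subsystem with controlled expansion.}
Since area is preserved, $\Lambda$ is neither an attractor nor a repeller. So it is totally disconnected and conjugate to a subshift of finite type. It is mixing because it contains a fixed point. Area preservation also makes its stable and unstable dimensions equal. Hence $\dim_H\Lambda=2d$, where the potential $-d\log\|Dg|_{E^u}\|$ has zero pressure \cite{MM,PT}. We may assume $d>0$.

Fix a symbol, and consider the words $w$ of length $n$ that begin with it and can be followed by it. Let $L_w$ be the maximum of $\|Dg^n\|$ on the cylinder of $w$. Then $\log L_w\asymp n$, and the Gibbs property \cite{Bo} shows that $\sum_wL_w^{-d}$ is bounded away from zero for large $n$. Fix $0<d'<d$ and sort the numbers $L_w$ into $O(n)$ dyadic classes. For large $n$ this gives a number $L$ and $M\ge(3L)^{d'}$ words with $L_w\le L$.

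Put $F=g^n$. Concatenations of these words give points $x_\omega\in\Lambda$, indexed by $\omega\in\{1,\dots,M\}^{\mathbb Z}$. They form a compact $F$-invariant set, on which $\|DF^{\pm1}\|\le L$ because $\det DF=1$. Choose $\eps>0$ so that $F^{\pm1}$ is $2L$-Lipschitz on every ball $B(x_\omega,2\eps)$, and so that $|x_\omega-x_{\omega'}|>3\eps$ whenever $\omega_0\ne\omega'_0$.

\emph{Inserting excursions.}
By the usual homoclinic construction \cite{N,PT} there are basic sets $\Lambda\subset\Lambda_1\subset\Lambda_2\subset\cdots$ with $q_j\in\Lambda_j$. They contain $p$, so they are mixing. Let $U_j$ be a compact neighborhood of $\Lambda_j$ on which $F^{\pm1}$ is defined and $L_j$-Lipschitz. Choose $\eps_j>0$ with $\sum\eps_j\le\eps$, such that $U_j$ contains the $\sum_{i>j}\eps_i$-neighborhood of $\Lambda_j$.

The specification property \cite[Section 18.3]{KH} gives an integer $k_j$ such that any finitely many $F$-orbit segments in $\Lambda_j$, placed $k_j$ steps apart, are $\eps_j$-shadowed by an orbit in $\Lambda_j$. By compactness, the first and last segments may be infinite. Finally choose $1\le N_1<N_2<\cdots$ with
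\begin{equation}\label{sparse}
\prod_{i\le j}L_i^{2k_i}\le(3/2)^{N_j}.
\end{equation}

Start with the orbit of $x_\omega$, and call its times \emph{free}, indexed by $\mathbb Z$. At stage $j$, cut the current orbit between the free times $N_j$ and $N_j+1$, and between the free times $-N_j-1$ and $-N_j$. Insert the point $q_j$ in each cut, $k_j$ steps from either side, and $\eps_j$-shadow the result in $\Lambda_j$.

These orbits converge to the orbit of a point $z_\omega$. At the $i$-th free time it is within $\eps$ of $F^ix_\omega$. During the $2k_j$ steps of a $j$-th interruption it stays in $U_j$ and comes within $\eps$ of $q_j$. So $z_\omega$ belongs to the set in the statement.

\emph{Counting.}
Suppose that the orbits of $z_\omega$ and $z_{\omega'}$ are less than $\eps$ apart at the $i$-th free time. Then $|F^ix_\omega-F^ix_{\omega'}|<3\eps$, so $\omega_i=\omega'_i$. Passing to an adjacent free time multiplies their distance by at most $2L$, or by at most $L_j^{2k_j}$ across a $j$-th interruption. By induction and \eqref{sparse},
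\[
|z_\omega-z_{\omega'}|<\eps(3L)^{-k}\quad\Longrightarrow\quad\omega_i=\omega'_i\ \text{ for }|i|\le k.
\]
A set of diameter less than $\eps(3L)^{-k}$ therefore contains $z_\omega$ only for $\omega$ in a cylinder of uniform Bernoulli measure at most $M^{-2k}\le(3L)^{-2kd'}$. By the mass distribution principle, $\dim_H\{z_\omega\}\ge2d'$. Let $d'\to d$.
\end{proof}

\section{Newhouse domains and the proof of the main results}

Call a solution \emph{incoming} if $r\to+\infty$ and $y\to0$ as $t\to-\infty$. Here $t$ is a real number, not reduced modulo $2\pi$. In Section \ref{s.sum} we check the following property for both problems.
\begin{itemize}
\item[(P)] Every incoming solution has $y<0$ before a \emph{pericenter time} $\tau_1$, which is the first zero of $y$ (RPC3BP) or of $r$ (Sitnikov) and is a simple zero. After that it is defined and has $y\ne0$ up to an \emph{apocenter time} $\tau_2\le\infty$. If $\tau_2$ is finite, it is a simple zero of $y$.
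\end{itemize}
Under (P), both times depend continuously on the solution and on $a$, with $\infty$ allowed as a value of $\tau_2$. If $\tau_1=0$, the solution is symmetric under $(r,y,t)\mapsto(r,-y,-t)$ in the RPC3BP, and under $(r,y,t)\mapsto(-r,y,-t)$ in the Sitnikov example. Hence
\begin{equation}\label{sym}
\tau_1=0\quad\Longrightarrow\quad\tau_2=\infty.
\end{equation}
Define
\[
m(a)=\inf\{\tau_2:\ \text{incoming solutions with }\tau_1\ge0\}\in(0,\infty].
\]

\begin{Theorem}\label{t4}
Let $A$ be an interval of parameters satisfying {\rm(T)} and {\rm(P)}, and suppose that $m$ is unbounded on $A$. Then $A$ contains a nonempty Newhouse domain, on a residual subset of which the two-sided oscillatory motions have Hausdorff dimension $3$.
\end{Theorem}

\subsection{Construction of a symmetric periodic saddle}\label{s.saddle}

\begin{Lemma}\label{saddle}
Suppose that {\rm(T)} holds at $a_*$. Then for $a$ near $a_*$, some fixed iterate $g_a$ of $f_a$ has a hyperbolic fixed point $p_a\in\Fix R$ with positive multipliers, such that $W^u(p_a)$ crosses $W^s_\infty$ transversally. Moreover, $p_a$ has transverse homoclinic points with arbitrarily large $r$.
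\end{Lemma}

\begin{proof}
Let $a=a_*$. On a small square $Q$ centered at the intersection given by (T), take $C^1$ coordinates $(u,v)$ in which the unstable curve is $\{v=0\}$ and the stable curve is $\{u=0\}$. On $Q'=RQ$ use the coordinates $(u',v')=(v,u)\circ R$. Then $\{u'=0\}\subset W^s_\infty$, while $\{u=0\}$ and $\{v'=0\}$ are stable and unstable segments of one and the same end. Fix $k$ so that $f^k$ takes both stable segments, and $f^{-k}$ takes both unstable segments, into the graphs of Section \ref{s.inf}. Let $n=N+2k$, with $N$ even and large.

Proposition \ref{passage} says that the graph of a passage through $\Omega$, as a surface in $\mathbb R^2\times\mathbb R^2$, converges in $C^1$ to the product of the stable and unstable graphs. Hence $f^n$ has a branch from $Q$ to $Q'$ and a branch from $Q'$ to $Q$, given respectively by
\[
(u,v')=\Phi(u',v),\qquad (u',v)=\Phi'(u,v'),
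\]
where $\Phi$ and $\Phi'$ tend to zero in $C^1$. By the contraction principle exactly one pair $(w,w')\in Q\times Q'$ solves both equations. Both branches preserve and expand the horizontal cones $|dv|\le|du|$ and $|dv'|\le|du'|$, and their inverses do the same for the vertical cones. So $w$ and $w'$ lie on a hyperbolic periodic orbit. By the graph transform, $W^u(w')$ contains a horizontal curve across $Q'$, and this curve meets $\{u'=0\}\subset W^s_\infty$ transversally.

The pair $(Rw',Rw)$ solves the same equations, so $w'=Rw$. Then $p=f^{n/2}w$ satisfies $Rp=f^{-n/2}w'=p$. Put $g_a=f_a^{4n}$. The continuation $p_a$ is unique, so it stays in $\Fix R$. The crossing with $W^s_\infty$ persists by Corollary \ref{incl}.

Finally, $W^s(p_a)=RW^u(p_a)$ crosses $W^u_\infty$ transversally, and we may move this crossing onto the graph of $-\sigma_a$ by iterating $g_a^{-1}$. Apply Corollary \ref{incl} to $W^u(p_a)$, with the number of iterates a large multiple of $4n$. This gives transverse homoclinic orbits that make arbitrarily long passages through $\Omega$, and so reach arbitrarily large $r$.
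\end{proof}

\subsection{Existence of a fold}\label{s.fold}

Fix a compact parameter interval on which (P) holds. By compactness and periodicity, incoming solutions take a bounded time to go from $r=r_0+1$ to the pericenter. So for a large fixed $n_0$, every incoming solution with $\tau_1\ge0$ is at a point $(x,-\sigma_a(x))$, with $x\ge r_0+1$, at time $-2\pi n_0$. We label these solutions by $x$. Call $x$ a \emph{minimizer} for $a$ if $\tau_1\ge0$ and $\tau_2=m(a)<\infty$.

\begin{Lemma}\label{cont}
Under {\rm(P)}, the function $m$ is continuous with values in $(0,\infty]$. If {\rm(T)} holds at $a$, then $m(a)<\infty$.
\end{Lemma}

\begin{proof}
Since $\tau_1\to\infty$ as $x\to\infty$, the set $\{(x,a):\tau_1\ge0,\ \tau_2\le b\}$ is compact for every finite $b$. So $m$ is lower semicontinuous, and it is attained when finite. By \eqref{sym} a minimizer has $\tau_1>0$. This inequality persists for nearby $a$, so $m$ is also upper semicontinuous.

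Under (T), Corollary \ref{incl} applied to an arc of $W^u_\infty$ gives an incoming solution that makes a passage near one of the ends. That solution has an apocenter. A shift of time by a multiple of $2\pi$ makes $\tau_1\ge0$.
\end{proof}

Let $p_a$ be as in Lemma \ref{saddle}. A \emph{fold} between $a'$ and $a''$ is an analytic family of regular arcs $\gamma_a:X\to W^u(p_a)$, with $X$ a compact interval and $a\in[a',a'']$, that has the following property. The $y$-coordinate $\psi(x,a)$ of $\gamma_a(x)$ has one strict sign on the three sides $\partial X\times[a',a'']$ and $X\times\{a''\}$ of the rectangle, and takes the opposite sign somewhere on the fourth side. The endpoints $a',a''$ may come in either order.

\begin{Proposition}\label{fold}
Under the assumptions of Theorem \ref{t4} there is an interior point $a_*\in A$ such that the saddle of Lemma \ref{saddle} has folds with $a'$ and $a''$ arbitrarily close to $a_*$.
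\end{Proposition}

\begin{proof}
The function $m$ is finite, continuous and unbounded. So there are an integer $\ell$ and a compact interval $A_0\subset A$ with $m<2\pi\ell$ at one endpoint and $m>2\pi\ell$ at the other. Fix $r_0$ and $n_0$ for $A_0$.

Near a minimizer, the simple zero $\tau_2$ extends to an analytic function of $a$ and of the position $(r,y)$ at time $-2\pi n_0$. Its differential in $(r,y)$ is nonzero, because the flow maps are diffeomorphisms. Its derivative along the graph of $-\sigma_a$ vanishes at the minimizer. Hence $\partial_y\tau_2\ne0$ there.

The function $m$ could equal $2\pi\ell$ on a whole interval, so we break ties as follows. Call $a\in A_0$ \emph{low} if $m(a)<2\pi\ell$, or if $m(a)=2\pi\ell$ and $\partial_y\tau_2<0$ at some minimizer. Call it \emph{high} otherwise. Both kinds occur, so some $a_*$ lies in the closure of both. Then $m(a_*)=2\pi\ell$, and $a_*$ is interior to $A_0$.

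Let $X$ be a small neighborhood of the set of minimizers for $a_*$, consisting of finitely many compact intervals. For $a$ near $a_*$, it contains all minimizers, $\tau_1>0$ on $X$, and $\tau_2>2\pi\ell$ on $\partial X$. If $X$ is small enough, then near the graph over each of its components the velocity $y$ at time $2\pi\ell$ is a nonvanishing multiple of $\tau_2-2\pi\ell$.

Choose a low $a'$ and a high $a''$ near $a_*$. Apply Corollary \ref{incl} to the arc of $W^u(p_a)$ that crosses $W^s_\infty$. We get analytic graphs $\Gamma_N(a)$ over $X$ that approach the graph of $-\sigma_a$ strictly from above. For large $N$:
\begin{itemize}
\item $\tau_2>2\pi\ell$ at the endpoints of $\Gamma_N(a)$ for all $a\in[a',a'']$, by continuity.
\item $\tau_2<2\pi\ell$ somewhere on $\Gamma_N(a')$. This follows from continuity if $m(a')<2\pi\ell$. Otherwise it holds above a minimizer where $\partial_y\tau_2<0$.
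\item $\tau_2>2\pi\ell$ on all of $\Gamma_N(a'')$. This follows from continuity, except near the minimizers when $m(a'')=2\pi\ell$. There it follows from $\partial_y\tau_2>0$.
\end{itemize}
Keep a component of $X$ on which the second property holds. Choose $N$ so that $f_a^{N+n_0+\ell}$ is a power of $g_a$. Then $\gamma_a=f_a^{n_0+\ell}\Gamma_N(a)$ lies in $W^u(p_a)$ and is a fold.
\end{proof}

\subsection{From a fold to a quadratic tangency}\label{s.generic}

\begin{Proposition}\label{generic}
Let $p_a$ be as in Lemma \ref{saddle}, and suppose that it has a fold between $a'$ and $a''$. If $a'$ and $a''$ are close enough to $a_*$, then $p_a$ has a generic homoclinic tangency for some $a$ between them.
\end{Proposition}

We use the gradient inequality of {\L}ojasiewicz \cite{Lo}: near a zero of a real analytic function $\psi$, one has $|\nabla\psi|\ge c|\psi|^\theta$ for some $c>0$ and $0<\theta<1$.

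We also use a consequence of $RW^u(p_a)=W^s(p_a)$. If an arc $y=\chi(r,a)$ of one of these manifolds is tangent to $\Fix R$, then the other contains the arc $y=-\chi(r,a)$. So \emph{a tangency of either manifold with $\Fix R$ is a homoclinic tangency of the same order, and it has nonzero speed if the former does}.

\begin{proof}
\emph{Two families of curves.}
Let $\lambda=\lambda(a)>1$ be the multiplier of $p_a$. There are coordinates $(u,v)$ at $p_a$, analytic also in $a$, in which
\begin{equation}\label{nf}
g_a(u,v)=\bigl(\lambda u\,(1+O(uv)),\ \lambda^{-1}v\,(1+O(uv))\bigr).
\end{equation}
Indeed, Poincar\'e's linearization of the two invariant curves gives coordinates in which the axes are invariant and $g_a$ is linear on them. Let the area form be a constant times $\varrho\,du\wedge dv$, with $\varrho(0,0)=1$, and pass to the coordinates $(u\varrho(0,v),\,v\varrho(u,0))$. The density becomes $1$ on both axes. So $\det Dg_a=1$ on the axes, which gives \eqref{nf}.

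Formula \eqref{nf} holds on a complex polydisc $|u|,|v|,|a-a_*|\le\delta$. Take a curve $v=\Gamma(u,a)$, analytic near $u=0$, with $|\Gamma|<\delta/2$. Consider its point with $u=\lambda^{-n}w$, where $|w|\le\delta/2$. By induction, its first $n$ iterates stay in the polydisc and have $uv=O(|\lambda|^{-n})$. So the $n$-th iterate is
\[
\bigl(w\,(1+o(1)),\ \lambda^{-n}\Gamma(\lambda^{-n}w,a)(1+o(1))\bigr),
\]
uniformly as $n\to\infty$.

We apply this to two curves. The first is an arc of $W^u(p_a)$ through a transverse homoclinic point $(0,v_0(a))$, with $v_0\ne0$. The second is $\Fix R$. It has the form $v=\kappa(a)u+O(u^2)$ with $\kappa\ne0$, because $DR$ exchanges the axes. Their $n$-th images contain graphs over $|u|\le\delta/4$ of functions
\begin{equation}\label{two}
h_n=\lambda^{-n}\bigl(v_0+o(1)\bigr),\qquad \tilde h_n=\lambda^{-2n}\bigl(\kappa u+o(1)\bigr).
\end{equation}
The terms $o(1)$ are holomorphic in $(u,a)$ on a fixed polydisc. By Cauchy's estimates their derivatives also tend to zero on a smaller one. We require $a'$ and $a''$ to lie in this smaller parameter range.

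\emph{Nonzero speed.}
We may assume that $\psi>0$ on the three sides. For a large fixed $k$ we have $g_a^{-k}\gamma_a(x)=(u(x,a),0)$, with $|u|<\delta/8$ and $u_x\ne0$. Let $\Psi(u,v,a)$ be the $y$-coordinate of $g_a^k(u,v)$. Then $\psi=\Psi(u(x,a),0,a)$. The function
\[
\psi_n(x,a)=\Psi\bigl(u(x,a),\,h_n(u(x,a),a),\,a\bigr)
\]
is the $y$-coordinate along another arc of $W^u(p_a)$. For large $n$ it obeys the same sign conditions as $\psi$.

Let $(x_n,a_n)$ be a zero of $\psi_n$ with $a_n$ as close to $a''$ as possible. It lies in the interior of the rectangle, and $\psi_n(\cdot,a_n)$ is nonnegative and not identically zero. So $x_n$ is a zero of finite even order.

Pass to a convergent subsequence. At the limit point $\psi=\psi_x=0$. Thus $\Psi_u=0$ there, and $\Psi_v\ne0$ because $g_a^k$ is a diffeomorphism. Put $\eps_n=\lambda(a_n)^{-n}$. By \eqref{two}, at $(x_n,a_n)$ we have
\[
|\psi|=|\psi-\psi_n|\asymp\eps_n,\qquad|\nabla\psi-\nabla\psi_n|=O(n\eps_n).
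\]
The gradient inequality gives $|\nabla\psi|\ge c\,\eps_n^\theta$, which is much larger than $n\eps_n$. Hence $\nabla\psi_n\ne0$ at $(x_n,a_n)$ for large $n$. Since $\partial_x\psi_n=0$ there, $\partial_a\psi_n\ne0$.

So $W^u(p_a)$ has a tangency with $\Fix R$ of finite even order and nonzero speed, at some $a=a_0$ strictly between $a'$ and $a''$. By reflection it is a homoclinic tangency of the same kind.

\emph{Quadratic order.}
Iterate this tangency backward to a point $(u_0,0)$ with $|u_0|<\delta/8$. Near it, $W^s(p_a)$ is a graph $v=\phi(u,a)$ with $\phi_a\ne0$. So we can write
\[
b(u,a)\,\phi(u,a)=a-\alpha(u),
\]
where $b$ and $\alpha$ are analytic and $b\ne0$. Since the order is finite and even, $\alpha$ has a strict local extremum $\alpha(u_0)=a_0$.

The derivatives $b_u$ and $(ub)_u=b+ub_u$ cannot both vanish at $(u_0,a_0)$. If $b_u\ne0$ there, put $H_n=h_n$ and $j=1$. Otherwise put $H_n=\tilde h_n$ and $j=2$. In either case \eqref{two} gives, uniformly near $(u_0,a_0)$,
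\begin{equation}\label{slope}
|(bH_n)_u|\asymp\lambda^{-jn},\qquad (bH_n)_{uu}=O(\lambda^{-jn}),\qquad (bH_n)_a=o(1).
\end{equation}
Up to the factor $b$, the difference between $W^s(p_a)$ and the graph of $H_n$ is
\[
D_n(u,a)=a-\alpha(u)-bH_n.
\]
We have $\partial_aD_n=1+o(1)$. So the zero set of $D_n$ is a graph $a=\alpha_n(u)$, and $\alpha_n\to\alpha$ uniformly. Hence $\alpha_n$ has local extrema at points $u_n\to u_0$. At $(u_n,\alpha_n(u_n))$ we have $D_n=\partial_uD_n=0$, so the two curves are tangent with nonzero speed.

Evaluate $\lambda$ at $\alpha_n(u_n)$. By \eqref{slope}, $|\alpha'(u_n)|\asymp\lambda^{-jn}$, and in particular $u_n\ne u_0$. Since $\alpha'$ has a zero of finite order at $u_0$,
\[
|\alpha''(u_n)|\asymp\frac{|\alpha'(u_n)|}{|u_n-u_0|}\gg\lambda^{-jn}.
\]
By \eqref{slope} again, $\partial_u^2D_n\ne0$. The tangency is therefore generic.

If $j=1$, it is a homoclinic tangency. If $j=2$, it is a tangency of $W^s(p_a)$ with $g_a^n(\Fix R)$. Applying $g_a^{-n}$ and reflecting, we again obtain a generic homoclinic tangency.
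\end{proof}

\subsection{Summing up}\label{s.sum}

\begin{proof}[Proof of Theorem \ref{t4}]
Propositions \ref{fold} and \ref{generic} give a generic homoclinic tangency of $p_a$, inside an open subinterval of $A$ on which Lemma \ref{saddle} holds. Intersect the set $\mathcal U$ of Theorem \ref{B} with this subinterval. The result is a nonempty Newhouse domain. For a residual set of parameters in it, $p_a$ lies in basic sets of dimension arbitrarily close to $2$. By Lemma \ref{saddle} and Proposition \ref{dim}, the two-sided oscillatory initial conditions at $t=0$ then have dimension $2$.

In the RPC3BP these orbits stay in the domain of $K$, so they have no collisions. They return infinitely often to a compact part of the section, and each such visit takes a physical time bounded below. So they are oscillatory in physical time as well.

Finally, oscillation is invariant under the flow. A flow box and Marstrand's inequality $\dim_H(E\times[0,1])\ge\dim_HE+1$ \cite{Mar} give dimension $3$.
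\end{proof}

It remains to check (P) and to show that $m$ is unbounded.

\paragraph{The Sitnikov example.}
The acceleration always has the sign of $-r$. An incoming solution therefore crosses $r=0$ with nonzero speed. After that its speed decreases, and either never vanishes or has a simple zero. This is (P), for all $e\in[0,1)$. At $e=0$, conservation of energy gives $y^2/2=(r^2+1/4)^{-1/2}>0$ along incoming solutions, so $m(0)=\infty$. By Lemma \ref{cont}, $m(e)\to\infty$ as $e\to0$.

\paragraph{The RPC3BP.}
Put $V=U-1/r$. The dipole term vanishes, so $|rV_r|+|V_\varphi|=O(\mu r^{-3})$ for $r\ge2$. Let $G=C/2$ be large and set $\eps=\mu G^{-4}$. Use the inertial polar angle $\vartheta$ as the independent variable, and put
\[
u=G^2/r,\qquad w=-Gy,\qquad j=P_\varphi/G.
\]
In physical time,
\[
\dot r=y,\qquad \dot y=\frac{P_\varphi^2}{r^3}-\frac1{r^2}+V_r,\qquad \dot P_\varphi=V_\varphi,\qquad \dot\vartheta=\frac{P_\varphi}{r^2}.
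\]
While $0<u\le3$ and $|j-1|\le\frac12$, these equations become
\[
u'=\frac wj,\qquad w'=\frac1j-ju+O(\eps),\qquad j'=O(\eps),
\]
with absolute constants.

By \eqref{jacobi}, an incoming solution has $(u,w,j)\to(0,0,1)$ in the past. Since $w'$ is close to $1$ there, $\vartheta$ has a finite limit, which we take to be $0$. Gronwall's inequality gives
\[
(u,w,w',j)=(1-\cos\vartheta,\ \sin\vartheta,\ \cos\vartheta,\ 1)+O(\eps)
\]
for $0<\vartheta\le7$, as long as $u>0$. In particular $r\ge G^2/3$ and $P_\varphi/r^2<\frac12$, so the reduction of Section \ref{s.red} is valid along the solution.

The first zero of $w$ is simple and lies near $\vartheta=\pi$, where $r<G^2$. After it there are two possibilities. Either $u$ decreases to $0$, which takes infinite time, or $w$ has a second simple zero at $\vartheta=2\pi+O(\eps)$, where $u=O(\eps)$. This proves (P) for all large $C$, uniformly in $\mu$.

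In the second case the apocenter has $r\ge cG^6/\mu$, with $c>0$ absolute. Since $|dr/dt|\le2|y|\le1$ for large $G$,
\[
m\ge cG^6/\mu-G^2.
\]
Thus $m\to\infty$ both as $\mu\to0$ with $C$ fixed and as $C\to\infty$ with $\mu$ fixed.

\begin{proof}[Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}]
By Theorem \ref{A} and the last two paragraphs, Theorem \ref{t4} applies for all large integers $i$ to each of the following intervals:
\[
e\in(0,1/i);\qquad \mu\in(0,1/i)\ \text{with $C$ fixed and large};\qquad C\in(i,\infty)\ \text{with $\mu$ fixed}.
\]
In each case take the union over $i$ of the resulting Newhouse domains. It is a Newhouse domain that accumulates at $e=0$, $\mu=0$ or $C=\infty$, respectively. The union of the residual subsets is residual in it.
\end{proof}

\begin{thebibliography}{GMS}

\bibitem[Al]{Al} Alekseev, V.~M., Final motions in the three-body problem and symbolic dynamics, \emph{Russian Math. Surveys} \textbf{36} (1981), no.~4, 181--200.

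\bibitem[Bo]{Bo} Bowen, R., \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[Ch]{Ch} Chazy, J., Sur l'allure du mouvement dans le probl\`eme des trois corps quand le temps cro\^it ind\'efiniment, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{39} (1922), 29--130.

\bibitem[Du]{Du} Duarte, P., Elliptic isles in families of area-preserving maps, \emph{Ergodic Theory Dynam. Systems} \textbf{28} (2008), 1781--1813.

\bibitem[Duj]{Duj} Dujardin, R., Degenerate homoclinic bifurcations in complex dimension 2, arXiv:2306.08160.

\bibitem[GP]{GP} Garc\'ia, A., P\'erez-Chavela, E., Heteroclinic phenomena in the Sitnikov problem, in \emph{Hamiltonian Systems and Celestial Mechanics (P\'atzcuaro, 1998)}, World Scientific, 2000, 174--185.

\bibitem[GMP]{GMP} Garrido, M., Mart\'in, P., Paradela, J., Parabolic saddles and Newhouse domains in celestial mechanics, \emph{Comm. Math. Phys.} \textbf{406} (2025), article 173.

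\bibitem[Go]{Go} Gorodetski, A., On stochastic sea of the standard map, \emph{Comm. Math. Phys.} \textbf{309} (2012), 155--192.

\bibitem[GK]{GK} Gorodetski, A., Kaloshin, V., On the Hausdorff dimension of oscillatory motions in three-body problems, arXiv:2610.25750.

\bibitem[GMS]{GMS} Guardia, M., Mart\'in, P., Seara, T.~M., Oscillatory motions for the restricted planar circular three body problem, \emph{Invent. Math.} \textbf{203} (2016), 417--492.

\bibitem[KH]{KH} Katok, A., Hasselblatt, B., \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem[LS]{LS} Llibre, J., Sim\'o, C., Oscillatory solutions in the planar restricted three-body problem, \emph{Math. Ann.} \textbf{248} (1980), 153--184.

\bibitem[Lo]{Lo} {\L}ojasiewicz, S., Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in \emph{Les \'equations aux d\'eriv\'ees partielles (Paris, 1962)}, CNRS, 1963, 87--89.

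\bibitem[Mar]{Mar} Marstrand, J.~M., The dimension of Cartesian product sets, \emph{Proc. Cambridge Philos. Soc.} \textbf{50} (1954), 198--202.

\bibitem[MM]{MM} McCluskey, H., Manning, A., Hausdorff dimension for horseshoes, \emph{Ergodic Theory Dynam. Systems} \textbf{3} (1983), 251--260.

\bibitem[McG]{McG} McGehee, R., A stable manifold theorem for degenerate fixed points with applications to celestial mechanics, \emph{J. Differential Equations} \textbf{14} (1973), 70--88.

\bibitem[Mo]{Mo} Moser, J., \emph{Stable and Random Motions in Dynamical Systems}, Ann. of Math. Studies 77, Princeton University Press, 1973.

\bibitem[N]{N} Newhouse, S., The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms, \emph{Publ. Math. IH\'ES} \textbf{50} (1979), 101--151.

\bibitem[PT]{PT} Palis, J., Takens, F., \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press, 1993.

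\bibitem[Poi]{Poi} Poincar\'e, H., Sur le probl\`eme des trois corps et les \'equations de la dynamique, \emph{Acta Math.} \textbf{13} (1890), 1--270.

\bibitem[Si]{Si} Sitnikov, K., The existence of oscillatory motions in the three-body problem, \emph{Soviet Physics Dokl.} \textbf{5} (1960), 647--650.

\bibitem[Ta]{Ta} Takens, F., Abundance of generic homoclinic tangencies in real-analytic families of diffeomorphisms, \emph{Bol. Soc. Brasil. Mat.} \textbf{22} (1992), 191--214.

\bibitem[TV]{TV} Takens, F., Verbitskiy, E., On the variational principle for the topological entropy of certain non-compact sets, \emph{Ergodic Theory Dynam. Systems} \textbf{23} (2003), 317--348.

\bibitem[W]{W} Wojtkowski, M., Invariant families of cones and Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} \textbf{5} (1985), 145--161.

\end{thebibliography}
\end{document}
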